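\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Rational projective spaces]{Rational projective spaces and\\
the smoothing of truncated polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each even $d$ and all but finitely many $m$, we decide whether
$\Q[x]/(x^{m+1})$, with $x$ of degree $d$, is the rational cohomology
algebra of a closed smooth manifold. The answer is a divisibility condition
governed by the binary expansions of the multiples of $d$. For $d=8$ there
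are no exceptions: rational octonionic projective spaces exist for every
$m$. The manifolds are obtained by $\Q$-surgery, one prime at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manifolds with monogenic cohomology.}
Let $d\ge 2$ be even, let $m\ge 1$, and consider the graded algebra
\begin{equation}
\A(d,m)=\Q[x]/(x^{m+1})\, ,\qquad |x|=d\, .
\end{equation}
It satisfies Poincar\'e duality, with formal dimension $dm$. These algebras
are the weighted artinian complete intersections in one variable.

\begin{definition}
A graded $\Q$-algebra is {\em smoothable} if it is the rational cohomology
algebra of a $1$-connected closed smooth manifold. A manifold realizing
$\A(d,m)$ is a {\em rational projective space} of type $(d,m)$.
\end{definition}

Over $\Z$, a truncated polynomial algebra with $m\ge 2$ is a cohomology ring
only if $d=2$, $d=4$, or $(d,m)=(8,2)$; see \cite{Ad} and \cite[\S 4.L]{Ha}.
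Over $\Q$ there is more room. When $m$ is odd, $\A(d,m)$ vanishes in the
middle degree, and the surgery theorem of Sullivan \cite{S} and Barge
\cite{Ba} shows at once that it is smoothable. When $m$ is even, the
signature is $\pm 1$, and smoothability becomes a Diophantine problem for the
Pontrjagin classes.

\subsection{The realization problem.}
The question is thus:
\begin{equation}
\label{eq:problem}
\text{for which even $d$ and $m$ is $\A(d,m)$ smoothable?}
\end{equation}

Most of the earlier work concerns planes, that is, $m=2$. Su \cite{Su} found
a rational projective plane of dimension $32$, and excluded dimension $24$.
Fowler and Su \cite{FS} proved that the dimension of a new plane has the
form $8(2^a+2^b)$. They also took up \eqref{eq:problem} for $d=8$, where the
integral models stop at the Cayley plane. Kennard and Su \cite{KS} reduced
the case $m=2$ to one quadratic residue equation, found planes of dimensions
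$128$ and $256$, and showed that a plane yields projective spaces of other
types in the same dimension. As far as we know, every example found so far
with $d>4$ and $m$ even has dimension $16$, $32$, $128$ or $256$.

Let $\alpha(i)$ be the number of ones in the binary expansion of $i$, and set
\begin{equation}
\nu(d):=\min\,\{\alpha(jd)\mid j\ge 1\}\, .
\end{equation}
Our main result answers \eqref{eq:problem} in every degree $d$, up to
finitely many values of $m$.

\begin{theorem}
\label{thm:main}
Let $d$ and $m$ be even.
\begin{enumerate}
\item If $\A(d,m)$ is smoothable, then $2^{\nu(d)-1}\lcm(4,d)$ divides $dm$.
\item There is a number $m_0(d)$ such that the converse holds for all
$m\ge m_0(d)$.
\end{enumerate}
\end{theorem}

In particular, every even $d$ occurs with infinitely many even $m$. If $d$
is a power of $2$, all large $m$ occur. For $d=6$, a large even $m$ occurs
exactly when $4\mid m$, and for $d=14$ exactly when $8\mid m$. The bound
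$m_0(d)$ cannot be omitted, as the type $(12,2)$ shows. We do not determine
the exceptional values of $m$ for general $d$; in particular, the
classification of rational projective planes remains open. In the octonionic
case the answer is complete.

\begin{theorem}
\label{thm:oct}
The algebra $\A(8,m)$ is smoothable for every $m\ge 1$.
\end{theorem}

We use $\Q$-surgery, the method by which Papadima and P\u{a}unescu
\cite[\S 4]{PP} smooth complete intersections of non-zero signature. They
place the whole Pontrjagin class in the subalgebra generated by one element,
and arrange that its numbers be those of a bordism class chosen in advance, a
multiple of a complex projective space. No such model is at hand for $d>4$.
We show that the model may be chosen separately at each prime
(Proposition~\ref{prop:hasse}), and we then construct the local models.

Along the way, we prove Part~(1) of Theorem~\ref{thm:main} for all manifolds
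of odd signature whose Pontrjagin classes are suitably sparse; see
Proposition~\ref{prop:nec}. This may be compared with the theorem of Hoekzema
\cite{Ho} on manifolds of odd Euler characteristic.

\section{Proof of the main result}
\label{sec:main}

For even $d$ and $m$, put
\[
4k=\lcm(4,d)\, ,\qquad y=x^{4k/d}\, ,\qquad n=dm/4k\, ,\qquad
\nu=\nu(d)=\nu(k)\, .
\]
The part of $\A(d,m)$ lying in degrees divisible by $4$ has basis
$1,y,\dots,y^n$, and the condition of Theorem~\ref{thm:main} reads
$2^{\nu-1}\mid n$. We fix $k$, and let $n$ range over the positive integers.
We write $v_p$ for the $p$-adic valuation, and $[t^n]f$ for the coefficient
of $t^n$ in a series $f$.

\subsection{One prime at a time.}
The surgery theorem is the following (\cite[Theorem 13.2]{S}, \cite{Ba}; see
also \cite[\S 3]{PP}). A $1$-connected Poincar\'e duality $\Q$-algebra $\A$,
of formal dimension not divisible by $4$, is smoothable. In formal dimension
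$4N$, it is smoothable if and only if there are an orientation
$\int\colon\A^{4N}\cong\Q$ and a class $q=1+\sum q_i$, with $q_i\in\A^{4i}$,
such that:
\begin{enumerate}
\item the numbers $\int q_{i_1}\cdots q_{i_r}$ are the Pontrjagin numbers of
a closed oriented manifold;
\item the quadratic form on $\A^{2N}$ is a sum of signed squares;
\item its signature equals $\int L_N(q)$.
\end{enumerate}

Let $\Omega$ be the oriented bordism ring modulo torsion, let
$\Omega_p=\Omega\otimes\Z_p$, and let $\sigma$ be the signature, extended
linearly. An element of $\Omega\otimes\Q$ is determined by its Pontrjagin
numbers, which may be arbitrary. Define the power sums $s_i$ by
$\log q=\sum(-1)^{i-1}s_i/i$. Let $P_i\in\Omega\otimes\Q$ be the class of
dimension $4i$ on which $s_i$ takes the value $1$ and all decomposable
classes vanish. Then $\Omega\otimes\Q=\Q[P_1,P_2,\dots]$. Since the $s_i$ are
primitive, the number $s_{i_1}\cdots s_{i_r}$ of a polynomial in the $P_i$ is
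its derivative $\partial_{i_1}\cdots\partial_{i_r}$ at the origin.

The genus with characteristic series $Q(z)$ sends $P_i$ to
$[z^{2i}]\log Q(z)$. For $Q(z)=z/\tanh z$, we get $\sigma(P_i)=\ell_i$, where
\begin{equation}
\label{eq:ell}
(2i)!\,\ell_i=2^{2i+1}(2^{2i-1}-1)\,\frac{B_{2i}}{2i}\ne 0\, ,
\end{equation}
and $B_{2i}$ is a Bernoulli number. Set
\begin{equation}
U_j=P_{kj}/\ell_{kj}\, ,\qquad
h_n(a)=[t^n]\exp\Big(\sum_{j\ge 1}a_jU_jt^j\Big)\, ,
\end{equation}
so that $\sigma(U_j)=1$. A total Pontrjagin class $q\in 1+y\,\Q[[y]]$
corresponds bijectively to a sequence $a$, by the rule
\[
L(q)=\exp\Big(\sum_i\ell_is_i\Big)=\exp\Big(\sum_j a_jy^j\Big)\, .
\]
If $\int y^n=1$, then the Pontrjagin numbers of $q$ are those of $h_n(a)$, by
the above description of characteristic numbers as derivatives. The same
holds over $\Q_p$.

\begin{definition}
A vector $a\in\Q_p^n$ is {\em admissible} if its {\em value},
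$\sigma(h_n(a))$, is non-zero, and $h_n(a)/\sigma(h_n(a))\in\Omega_p$. We say
that $n$ is {\em solvable at $p$} if the value of some admissible vector is a
square in $\Q_p$.
\end{definition}

\begin{prop}
\label{prop:hasse}
For even $m$, the algebra $\A(d,m)$ is smoothable if and only if $n$ is
solvable at every prime.
\end{prop}

\begin{proof}
The quadratic form has rank one, and we are free to reverse the orientation.
Hence smoothability means that, for some $\lambda\in\Q^*$ and $a\in\Q^n$, the
class $\lambda^2h_n(a)$ lies in $\Omega$ and has signature $1$. This plainly
implies solvability at every prime.

For the converse, write $a=(a',a_n)$ and $h_n(a)=h'(a')+a_nU_n$, and put
\[
Z(\lambda,a')=U_n+\lambda^2\big(h'(a')-\sigma(h'(a'))\,U_n\big)\, .
\]
For $\lambda\ne0$, this is the only class of the form $\lambda^2h_n(a',a_n)$
which has signature $1$. Let $S$ be the finite set of primes for which
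$U_n\notin\Omega_p$. For $p\in S$, the pairs
$(\lambda,a')\in\Q_p^*\times\Q_p^{n-1}$ with $Z(\lambda,a')\in\Omega_p$ form
an open set, which is non-empty by assumption.

Choose an integer $D\geq 1$, prime to $S$, such that the polynomial
$D(h'-\sigma(h')U_n)$ has coefficients in $\Omega\otimes\Z[1/S]$. The group
$D\,\Z[1/S]$ is dense in $\prod_{p\in S}\Q_p$. We may thus find a non-zero
$\lambda\in D\,\Z[1/S]$ and $a'\in\Z[1/S]^{n-1}$, such that $(\lambda,a')$
belongs to all the above open sets. Then $Z(\lambda,a')\in\Omega_p$ for every
prime $p$, so $Z(\lambda,a')\in\Omega$.
\end{proof}

To recognize $\Omega_p$, take indeterminates $b_1,b_2,\dots$, and let
$\varphi$ be the genus with characteristic series
\[
\frac{z}{\tanh z}\,K(e^z)\, ,\qquad\text{where}\quad
K(T)=1+\sum_{i\ge1}b_i\,(T+T^{-1}-2)^i\, .
\]
It specializes to $\sigma$ at $b=0$. The Hattori--Stong theorem
(\cite[Chapter IX]{St}; see also \cite{Su}) says that a homogeneous class
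$Z\in\Omega\otimes\Q$ lies in $\Omega$ exactly when its Pontrjagin numbers are
integers and $\varphi(Z)\in\Z[\frac12][b]$. The Pontrjagin numbers are
integral combinations of the coefficients of $\varphi(Z)$. Therefore, for
$Z\in\Omega\otimes\Q_p$,
\begin{equation}
\label{eq:HS}
Z\in\Omega_p\iff
\begin{cases}
\text{the Pontrjagin numbers of $Z$ lie in $\Z_2$}\, , & p=2\, ;\\
\varphi(Z)\in\Z_p[b]\, , & p>2\, .
\end{cases}
\end{equation}

\subsection{The prime $2$.}
Since $v_2(B_{2i})=-1$ and $v_2((2i)!)=2i-\alpha(i)$, the series $z/\tanh z$
has $2$-integral coefficients. Thus $L$ is a continuous endomorphism of the
group $1+y\,\Z_2[[y]]$. It multiplies the coefficient of $y^j$ in $\log q$ by
$\kappa_j=(-1)^{kj-1}kj\,\ell_{kj}$, and \eqref{eq:ell} gives
\begin{equation}
\label{eq:val}
v_2(\kappa_j)=\alpha(kj)-1\, .
\end{equation}
This valuation is also the source of the restriction on planes in \cite{FS}.

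Let $E(y)=\exp(\sum_{s\ge0}y^{2^s}/2^s)\in 1+y+y^2\Z_2[[y]]$ be the
Artin--Hasse series. For odd $j$, put $g_j=L(E(y^j))$. A bar will denote
reduction modulo $2$.

\begin{lemma}
\label{lem:AH}
Let $j$ be odd, and $r=\alpha(kj)-1$. Then $\bar g_j\in\F_2[[y^{2^r}]]$, and
$\bar g_j-1$ vanishes to order exactly $2^rj$.
\end{lemma}

\begin{proof}
Define $x_0,x_1,\ldots\in\Q_2$ recursively, by
\[
\kappa_{2^sj}=\sum_{i=0}^s2^i\,x_i^{2^{s-i}}\, .
\]
Comparing logarithms, we find that $g_j=\prod_s E(x_sy^{2^sj})$. As $g_j$ is
$2$-integral, it follows inductively that $x_s\in\Z_2$. If all $x_s$ were
even, $v_2(\kappa_{2^sj})$ would tend to infinity with $s$, contrary to
\eqref{eq:val}. If $x_i$ is the first odd one, then $v_2(\kappa_{2^sj})=i$
for large $s$, whence $i=r$. Both assertions follow by reducing the product
modulo $2$.
\end{proof}

\begin{prop}
\label{prop:nec}
Let $M$ be a closed oriented manifold of dimension $4kn$, whose rational
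Pontrjagin classes vanish in all degrees not divisible by $4k$. If
$\sigma(M)$ is odd, then $2^{\nu-1}\mid n$.
\end{prop}

\begin{proof}
We have $1-y=\prod_{j\ \mathrm{odd}}E(y^j)^{-1/j}$. By Lemma~\ref{lem:AH},
the series $\Lambda(y)=L(1-y)$ reduces modulo $2$ to a series in
$y^{2^{\nu-1}}$. For $q=\prod_i(1-z_iy)$, we have
$L(q)=\prod_i\Lambda(z_iy)$. Suppose that $2^{\nu-1}\nmid n$. Then
$[y^n]L(q)$ vanishes modulo $2$, as a polynomial in the $z_i$, hence also as
a polynomial in their elementary symmetric functions. In other words, every
monomial in $q_k,q_{2k},\dots$ has an even coefficient in $L_{kn}$. The
signature formula shows that $\sigma(M)$ is even.
\end{proof}

\begin{prop}
\label{prop:two}
All sufficiently large multiples $n$ of $2^{\nu-1}$ are solvable at $2$. If
$k$ is a power of $2$, every $n$ is solvable at $2$.
\end{prop}

\begin{proof}
Let $G$ be the image of $L$ in $1+y\,\Z_2[[y]]$; this group is closed under
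taking powers with exponents in $\Z_2$. By \eqref{eq:HS}, it is enough to
find an element of $G$ in which $y^n$ has coefficient $1$.

The $\F_2$-span of $\bar G$ is a ring, so the orders of its non-zero elementsform a semigroup $\Sigma$. By Lemma~\ref{lem:AH}, $\Sigma$ contains
$2^{\alpha(k)-1}$, and also $2^{\nu-1}j$ for some odd $j$. Hence it contains
all large multiples of $2^{\nu-1}$.

For large $n$, choose $J$ of the form $2^s$ or $3\cdot2^s$, with
$n/2<J\le3n/4$. A suitable power $g$ of $g_1$ or $g_3$ is such that
$\bar g-1$ has order $J$, and moreover $n-J\in\Sigma$. If $k$ is a power of
$2$, then $\bar g_1-1$ has order $1$, and these two properties hold for every
$n$, with $J$ the power of $2$ in $(n/2,n]$.

Multiplying $\bar g-1$ by a series of order $n-J$ gives a series of order
$n$. By linearity, there is $g'\in G$ for which $[y^n]\,g'(g-1)$ is odd. For
$z\in\Z_2$, consider
\[
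f(z)=[y^n]\,g'g^z=\sum_{i=0}^n c_i\binom zi\, ,\qquad
c_i=[y^n]\,g'(g-1)^i\, .
\]
Write $g-1=2u+y^Jv$, with $u,v\in\Z_2[[y]]$. Since $2J>n$,
\[
(g-1)^i\equiv(2u)^i+i\,(2u)^{i-1}y^Jv\pmod{y^{n+1}}\, .
\]
Thus $v_2(c_i)\ge i$ for even $i$, and $v_2(c_i)\ge i-1$ for odd $i$. In both
cases, $v_2(c_i)>i-\alpha(i)=v_2(i!)$ as soon as $i\ge2$. So $f\in\Z_2[z]$
reduces to $\bar c_0+z$, and Hensel's lemma provides a solution of $f(z)=1$.
\end{proof}

\subsection{A fixed odd prime.}
Here we use $p$-adic measures. The interpretation of the logarithm of a
characteristic series as a sequence of moments is familiar from the theory of
orientations of $K$-theory; see \cite{AHR}.

Let $p$ be odd, and let $c>1$ be a primitive root modulo $p^2$. Put
$\gamma=2k(p-1)$ and $\Gamma=\{z^\gamma\mid z\in\Z_p^*\}$. Raising to the
power $\gamma$ identifies $1+p\Z_p$ with $\Gamma$. The convolution algebra
$\F_p[[\Gamma]]$ of $\F_p$-valued measures on $\Gamma$ is therefore a power
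series ring in one variable, and has no zero divisors. Given a measure $\xi$
on $\Z_p$ and an integer $i$, define $\xi^{(i)}\in\F_p[[\Gamma]]$ by
\[
\xi^{(i)}(f)=\int_{\Z_p^*}z^{2i-1}f(z^\gamma)\,d\xi\pmod p\, .
\]
It depends only on $i$ modulo $p-1$.

Let $\mathcal E$ be Mazur's measure on $\Z_p$, with moments
$\int z^{r-1}d\mathcal E=(1-c^r)B_r/r$. We need the fact that
\begin{equation}
\label{eq:FW}
\mathcal E^{(i)}\ne0\, ,\quad\text{for all $i$}\, .
\end{equation}
If $p-1$ divides $2i$, the total mass of $\mathcal E^{(i)}$ is non-zero, by
von Staudt's theorem. Otherwise, $\mathcal E^{(i)}$ is, up to a unit and a
change of variable, the reduction of the Iwasawa power series of
$L_p(s,\omega^{2i})$, where $\omega$ is the Teichm\"uller character. Then
\eqref{eq:FW} is the theorem of Ferrero and Washington \cite{FW}; see
\cite[\S\S 7.5 and 12.2]{W}.

\begin{prop}
\label{prop:odd}
For each odd prime $p$, all sufficiently large $n$ are solvable at $p$.
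\end{prop}

\begin{proof}
Put $T=e^z$. The logarithmic derivative of the characteristic series of
$\varphi$ is
\[
\Psi(z)=\frac1z-\frac{4T^2}{T^4-1}+\frac{TK'(T)}{K(T)}\, .
\]
In $\Psi(z)-c\,\Psi(cz)$, the terms $1/z$ cancel, and so do the poles at
$T=1$. As $4c$ is a $p$-adic unit, this difference belongs to
$\Z_p[b][[T-1]]$. Define a linear functional $\int d\xi$ on polynomials, by
letting $\int\binom zr\,d\xi$ be its coefficient of $(T-1)^r$. Then
$\int z^r\,d\xi$ is its $r$-th derivative at $z=0$. Consequently,
\begin{equation}
\label{eq:moment}
\varphi(\beta_i)=\int z^{2i-1}\,d\xi\, ,\qquad\text{where}\quad
\beta_i=(1-c^{2i})(2i)!\,P_i\, .
\end{equation}

At $b=0$, the functional becomes a $\Z_p$-valued measure $\xi_0$. By
\eqref{eq:ell}, the identity
\[
\int F(z)\,d\xi_0=4\int\big(F(4z)-F(2z)\big)\,d\mathcal E
\]
holds for odd polynomials $F$, hence for all odd continuous functions. This
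gives
\[
\xi_0^{(i)}=4\big(4^{2i-1}[4^\gamma]-2^{2i-1}[2^\gamma]\big)\,
\mathcal E^{(i)}\, ,
\]
where brackets denote Dirac measures. By \eqref{eq:FW}, $\xi_0^{(i)}\ne0$.

For any $i$ and $i'$, the product of $\xi_0^{(i)}$ with the image of
$\xi_0^{(i')}$ under inversion is therefore non-zero. Polynomials are dense
among continuous functions on $\Gamma$. So there is
$f=\sum_s f_sX^s\in\Q_p[X]$, with $f(\Gamma)\subset\Z_p$, such that
\begin{equation}
\label{eq:unit}
\iint_{\Z_p^*\times\Z_p^*}z^{2i-1}w^{2i'-1}f\big((z/w)^\gamma\big)\,
d\xi_0(z)\,d\xi_0(w)\in\Z_p^*\, .
\end{equation}
Only the classes of $i$ and $i'$ modulo $p-1$ matter. We may thus fix $N$,
independent of $i$ and $i'$, such that $\deg f\le N$ and $p^Nf\in\Z_p[X]$.

For large $n$, choose $j_0$ so that the numbers $j_s=j_0+(p-1)s$, for
$0\le s\le N$, all lie in $(n/3,n/2)$. Take the polynomial $f$ attached to
$i=kj_0$ and $i'=k(n-j_0)$, and set
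\[
Z=\sum_s f_s\,\beta_{kj_s}\beta_{k(n-j_s)}\, ,\qquad
F(z,w)=\sum_s f_s\,z^{2kj_s-1}w^{2k(n-j_s)-1}\, .
\]
By \eqref{eq:moment}, $\varphi(Z)=\iint F\,d\xi\,d\xi$. On pairs of units,
$F$ is the integrand of \eqref{eq:unit}. At the other points of $\Z_p^2$, it
takes values in $p\Z_p$, because all exponents exceed $N$ when $n$ is large.
So $F$ is a $\Z_p$-linear combination of products $\binom zr\binom w{r'}$,
and $Z\in\Omega_p$, by \eqref{eq:HS}. By \eqref{eq:unit}, $\sigma(Z)$ is a
unit.

Finally, let $a_{j_s}=1$ for all $s$, and let $a$ vanish outside the indices
$j_s$ and $n-j_s$. All these indices exceed $n/3$, so that
\[
h_n(a)=\sum_s a_{n-j_s}U_{j_s}U_{n-j_s}\, .
\]
The $a_{n-j_s}$ can be chosen to give $h_n(a)=Z/\sigma(Z)$. This vector is
admissible, with value $1$.
\end{proof}

\subsection{Large primes.}
The bound on $n$ in Proposition~\ref{prop:odd} depends on $p$. Our next goal
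is to show that only finitely many primes need it.

Let $p$ be odd. We call an index $j\ge1$ {\em good} if
\begin{equation}
\label{eq:good}
v_p(\theta_j)\le0\, ,\qquad\text{where}\quad
\theta_j=(2^{2kj-1}-1)\,\frac{B_{2kj}}{2kj}\, .
\end{equation}
If $p-1$ divides $2kj$, then $j$ is good, by von Staudt's theorem; this
applies to all multiples of $(p-1)/2$. For good $j$, we have
$U_j\in\Omega_p$. Indeed,
\[
\varphi(U_j)=1+\frac{(T\frac{d}{dT})^{2kj}\log K(T)\,\big|_{T=1}}
{2^{2kj+1}\,\theta_j}\, ,
\]
and the numerator lies in $\Z[b]$.

\begin{lemma}
\label{lem:dom}
Let $j$ be good, and let $n=ej+r$, with $e\ge1$ and $0\le r<j$. Suppose that
$\Q_p^r$ contains an admissible vector of value $v$; for $r=0$, take $v=1$.
Then, for every $z\in\Q_p$ of large enough absolute value, $\Q_p^n$ contains
an admissible vector whose value lies in $(z^ev/e!)\,\Q_p^{*2}$. In
particular, all square classes occur as values when $e$ is odd.
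\end{lemma}

\begin{proof}
Extend the given vector $a$ to $\tilde a$, by putting $z$ in position $j$ and
zero in the other new positions. As $|z|_p\to\infty$, the class
$e!\,z^{-e}h_n(\tilde a)$ tends to $U_j^e\,h_r(a)$. It remains to note that
$\Omega_p$ is a ring, open in $\Omega\otimes\Q_p$ in each degree, and that
$\Q_p^{*2}$ is open in $\Q_p^*$.
\end{proof}

Call $n$ {\em flexible} at $p$ if the values of the admissible vectors meet
$u\,\Q_p^{*2}$, for every $u\in\Z_p^*$. A flexible $n$ is solvable.

\begin{lemma}
\label{lem:min}
Assume that $1$ and $2$ are good, and let $n$ be the least positive integer
which is not flexible at $p$. Then $n<(p-1)/2$. Every good $j\le n$ divides
$n$, and $e=n/j$ is even. If moreover $j\ge3$, then $e^2>p$.
\end{lemma}

\begin{proof}
Since $1$ is good, $(1,0,\dots,0)\in\Q_p^r$ is admissible, for every $r\geq 1$.
Let $j\le n$ be good, and write $n=ej+r$, with $0\le r<j$. By
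Lemma~\ref{lem:dom}, $e$ is even. In particular, $(n/2,n]$ contains no good
index, and this forces $n<(p-1)/2$. Hence $e!$ is a unit. If $r>0$, then $r$
is flexible, and the same lemma shows that $n$ is flexible. So $r=0$.

Now let $j\ge3$. Take $a_1=u$, $a_2=1$ and $a_j=z$, with $u,z\in\Z$, and let
the other entries be zero. As $n<p$, we have $h_n(a)\in\Omega_p$. Thus $a$ is
admissible whenever its value is a unit. This value is
\[
f(z,u)=\sum_{i=0}^e\frac{z^i}{i!}\,H_{n-ij}(u)\, ,\qquad\text{where}\quad
H_r(u)=[t^r]\exp(ut+t^2)\, .
\]

We work modulo $p$. The relations $H_r'=H_{r-1}$ and
$rH_r=uH_{r-1}+2H_{r-2}$ show that a multiple root of $H_n$ would be a root
of $H_0=1$. So $H_n$ is separable, of degree $n$. Write $e!\,f=G^2+R$ in
$\F_p[z,u]$, with $G$ monic of degree $e/2$ in $z$, and $\deg_zR<e/2$.
Setting $z=0$, we see that $R\ne0$. Give $z$ and $u$ the weights $j$ and $1$.
The terms of $f$ have weight at most $n$, hence those of $G$ have weight at
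most $n/2$, and $\deg_uR\le n<p$. We may therefore fix $u\in\F_p$ with
$R(z,u)\ne0$ in $\F_p[z]$.

For this $u$, the polynomial $f(z,u)$ is not a constant times a square.
Weil's estimate \cite[Theorem 5.41]{LN}, for the quadratic character $\chi$,
gives
\[
\Big|\sum_{z\in\F_p}\chi(f(z,u))\Big|\le(e-1)\sqrt p\, .
\]
If $p>e^2$, then $p-e>(e-1)\sqrt p$, so $\chi(f(z,u))$ takes both values
$\pm1$. This would make $n$ flexible.
\end{proof}

To contradict the last assertion, we need a good index comparable with $n$.
It comes from Hermite's classical bound for the order of vanishing of an
exponential polynomial, read modulo $p$. Let
$\zeta_r=\exp(\pi\sqrt{-1}\,r/k)$, for $0\le r<k$. Let $\mathcal F$ be the
set of sums $\sum_r\epsilon_r\zeta_r$, where $\epsilon_r\in\{0,\pm1\}$ and at
most one $\epsilon_r$ is zero. Call $p$ {\em exceptional} if it divides $2k$,
or the norm of the difference of two distinct elements of $\mathcal F$. There
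are finitely many exceptional primes.

\begin{lemma}
\label{lem:gap}
Let $j\ge1$, and set $N_j=2^k(2kj+k+1)$. If $p>N_j$ is not exceptional, then
there is a good index $j'$ with $j<j'<N_j/2k$.
\end{lemma}

\begin{proof}
Consider
\[
\Phi(w)=\frac1k\sum_r\frac{\zeta_rw}{\sinh\zeta_rw}
=1-\sum_{i\ge1}\frac{2\,\theta_i}{(2ki-1)!}\,w^{2ki}\, .
\]
Its coefficients of degree less than $N_j$ are $p$-integral. Let $W$ be its
part of degree at most $2kj$. If the lemma fails, then $W\equiv\Phi$ modulo
$(p,w^{N_j})$. Fix a prime $\mathfrak p$ above $p$ in the ring generated by
the $\zeta_r$. Multiplying $W-\Phi$ by $k\prod_r\sinh\zeta_rw$, we find that
\[
kW\prod_r\sinh\zeta_rw-w\sum_r\zeta_r\prod_{r'\ne r}\sinh\zeta_{r'}w
=\sum_{\omega\in\mathcal F}A_\omega(w)\,e^{\omega w}
\]
vanishes modulo $(\mathfrak p,w^{N_j})$. Here the $A_\omega$ are
$\mathfrak p$-integral polynomials, and the non-zero ones satisfy
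\[
\sum_\omega(\deg A_\omega+1)\le2^k(2kj+1)+2\cdot k\,2^{k-1}=N_j\, .
\]

The coefficient of $w^i/i!$ in $w^se^{\omega w}$ is
$s!\binom is\omega^{i-s}$. The frequencies $\omega$ remain distinct modulo
$\mathfrak p$, and $s<p$. So the confluent Vandermonde determinant shows that
every $A_\omega$ vanishes modulo $\mathfrak p$.

On the other hand, choose a real linear form on the complex plane which is
non-zero on every $\zeta_r$. It attains its maximum on $\mathcal F$ for
exactly one choice of the $\epsilon_r$, and none of these is zero. For the
corresponding $\omega$, we have $A_\omega=\pm2^{-k}kW$. Since $W(0)=1$, this
is a contradiction.
\end{proof}

\begin{prop}
\label{prop:large}
For all but finitely many primes $p$, every $n\ge1$ is solvable at $p$.
\end{prop}

\begin{proof}
Set $C=2^k(3k+1)$. Discarding finitely many primes, we may assume that
$p>C^2$, that $p$ is not exceptional, and that $1$, $2$ and $3$ are good.
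Suppose that some $n$ is not flexible, and take the least one. Let $j$ be the
largest good index with $j\le n$. By Lemma~\ref{lem:min}, $n$ itself is not
good, so $j\ge3$.

If $p>N_j$, then Lemma~\ref{lem:gap} and the choice of $j$ give $n<N_j$. If
$p\le N_j$, the same inequality follows from $n<p$. Hence
$n/j<N_j/j\le C$, contrary to the last assertion of Lemma~\ref{lem:min}.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}.}
For even $m$, a rational projective space of type $(d,m)$ has signature
$\pm1$, and satisfies the hypothesis of Proposition~\ref{prop:nec}. This
proves Part~(1).

For Part~(2), let $2^{\nu-1}\mid n$. By Proposition~\ref{prop:large}, $n$ is
solvable outside a finite set of primes, which depends only on $k$. By
Propositions~\ref{prop:two} and~\ref{prop:odd}, it is solvable at each of the
remaining primes as well, once it is large enough.
Proposition~\ref{prop:hasse} concludes the proof. \qed

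\section{Rational octonionic projective spaces}

We now prove Theorem~\ref{thm:oct}. Here $k=2$ and $n=m$. For odd $m$, the
surgery theorem applies with $q=1$, so let $n$ be even. By
Propositions~\ref{prop:hasse} and~\ref{prop:two}, we have to check
solvability at each odd prime $p$.

Up to sign, the numerators of $\theta_1,\dots,\theta_4$ are
\begin{equation}
\label{eq:table}
7\, ,\qquad 127\, ,\qquad 23\cdot89\cdot691\, ,\qquad
7\cdot31\cdot151\cdot3617\, .
\end{equation}
We know that $j$ is good when $4j\equiv0\pmod{p-1}$. For $p\ge5$, it is also
good when $4j\equiv2\pmod{p-1}$, since then $\theta_j\equiv B_2/2=1/12$
modulo $p$, by Kummer's congruence.

\subsection{The primes $3$, $5$, $7$ and $127$.}
A good $n$ is solvable, by Lemma~\ref{lem:dom}. For $p=3$ and $p=5$, every
index is good.

For $p=7$, every $j\not\equiv1\pmod3$ is good. If $n\equiv1\pmod3$ and $n>4$,
apply Lemma~\ref{lem:dom} with $j=n-2$, $e=1$ and $r=2$. If $n=4$, the vector
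$(0,1,0,0)$ is admissible, and its value $1/2$ is a square in $\Q_7$.

The prime $127$ is regular, and $2$ has order $7$ modulo $127$. Hence every
$j\not\equiv2\pmod7$ is good. If $n\equiv2\pmod7$ and $n>2$, apply
Lemma~\ref{lem:dom} with $j=n-1$ and $e=r=1$. If $n=2$, the vector $(1,0)$ is
admissible, and its value $1/2$ is a square in $\Q_{127}$.

\subsection{End of proof of Theorem~\ref{thm:oct}.}
Let $p\ge11$, with $p\ne127$. By \eqref{eq:table}, the indices $1$ and $2$
are good, and so is at least one of $3$ and $4$. The set $\mathcal F$
consists of $\pm1$, $\pm\sqrt{-1}$ and $\pm1\pm\sqrt{-1}$, so the only
exceptional primes are $2$ and $5$.

Suppose that some positive integer is not flexible at $p$, and let $n$ be the
least one. Since $n\neq 1$, Lemma~\ref{lem:min}, applied to the index $2$,
gives $4\mid n$. The largest good index $j\le n$ is therefore at least $3$.

Let $j_0$ be the integer among $(p-1)/4$ and $(p+1)/4$. It is good, and
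$n<(p-1)/2\le2j_0$. As $(n/2,n]$ contains no good index, we must have
$n<j_0$. Thus $p>4n\ge16$. By Lemma~\ref{lem:min}, the quotient $n/j$ is even
and exceeds $\sqrt p$, so that $n\ge6j$. It follows that
\[
N_j=16j+12\le20j<4n<p\, .
\]
Lemma~\ref{lem:gap} now provides a good index $j'$ with $j<j'\le4j+2<n$,
which contradicts the choice of $j$. Hence every $n$ is solvable at $p$. \qed

\end{document}
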